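\documentclass[12pt, leqno]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\sn}{s^{\lhd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{The spectrum of normal subgroup growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
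The normal subgroup growth type of an infinite, finitely generated pro-$p$ group lies between $\log n$ and $n^{\log n}$. This paper shows that there is no gap in between: every nondecreasing function in this range is the type of a $2$-generator pro-$p$ group, and of a finitely generated abstract group. The strict growth types of pro-$p$ groups are classified completely by a Lipschitz condition. Finally, every type up to $n^{(\log n)^{1-\epsilon}}$ is realized by a just infinite group.
\end{abstract}

\section{Introduction}
\label{sec:intro}

For a finitely generated group $G$, let $\sn_{n}(G)$ be the number of normal subgroups of index at most $n$. If $G$ is profinite, only open subgroups are counted. The group has \emph{normal growth type} $f$ if there are $a, b > 0$ with
\[
\sn_{n}(G) \le f(n)^{a} \;\text{ for all large $n$} \quad\text{and}\quad \sn_{n}(G) \ge f(n)^{b} \;\text{ for infinitely many $n$}.
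\]
The basic question about this invariant is which values it takes. Throughout, $p$ is a fixed prime and logarithms are to base $p$.

When all subgroups are counted, this question has been studied at length. Segal~\cite{Segal01} and Pyber~\cite{Pyber} showed that essentially all types occur for finitely generated groups; see also~\cite{Vannacci}. For pro-$p$ groups, Shalev~\cite{Shalev} found a gap between the types $n$ and $n^{\log n}$. Lubotzky and Segal~\cite[Open Problems]{LS} asked whether pro-$p$ groups have other gaps, which types they have, and whether there are uncountably many. Barnea and Schlage-Puchta~\cite{BSbranch} answered most of this.

For normal subgroups the same questions have, to my knowledge, remained open; the introduction of~\cite{BSnormal} points out how little is known about the possible behavior of $\sn_{n}(G)$. The fastest type is $n^{\log n}$, by results of Lubotzky~\cite{Lubotzky} and Mann~\cite{Mann}. The slowest type for an infinite pro-$p$ group is $\log n$, as there is a normal subgroup of each $p$-power index. Work between these extremes has concerned particular families. The type $\log n$ occurs for many familiar just infinite groups~\cite{BGJMS, Bartholdi}, while metabelian groups have type at most $n^{(\log n)^{1-\delta}}$, with $\delta > 0$ depending on the group~\cite{Segal97}. The type $n^{\log n}$ occurs for Golod--Shafarevich groups and for some soluble groups~\cite{BSnormal}.

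The first result of this paper is that normal subgroup growth has no gap in this range. No regularity is needed beyond monotonicity.

\begin{introthm}\label{introthm:A}
Let $f$ be a nondecreasing function with $\log n \le f(n) \le n^{\log n}$ for all large $n$. Then $f$ is the normal growth type of a $2$-generator pro-$p$ group, and of a finitely generated, residually finite abstract group.
\end{introthm}

A growth type only gives a lower bound along a subsequence. To describe the growth at every scale, let
\[
g_{G}(k) = \log \sn_{p^{k}}(G) \qquad\text{for $k \in \ZZ_{\ge 0}$},
\]
and write $\varphi \asymp \psi$ if $\varphi(k)/\psi(k)$ lies between two positive constants for all large $k$. For a pro-$p$ group, the class of $g_{G}$ under $\asymp$ is its \emph{strict} normal growth type. The second result determines these classes.

\begin{introthm}\label{introthm:B}
The following are equivalent for a function $\varphi: \ZZ_{\ge 0} \to \RR_{\ge 0}$.
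\begin{enumerate}[label=(\roman*)]
\item $\varphi \asymp g_{G}$ for an infinite, finitely generated pro-$p$ group $G$.
\item $\varphi \asymp g_{G}$ for an infinite, $2$-generator, center-by-metabelian pro-$p$ group $G$.
\item $\varphi \asymp u^{2}$ for a nondecreasing function $u \ge 0$ such that $u(k+1) - u(k)$ is bounded and $u(k)^{2} \ge \log k$ for $k \ge 1$.
\end{enumerate}
\end{introthm}

The groups in (ii) are central extensions of the pro-$p$ lamplighter group. Their central kernel is a product of copies of $\FF_{p}$, and each copy first appears in a finite quotient whose order can be specified in advance. If $u(k)$ copies have appeared by order $p^{k}$, their subspaces account for about $p^{u(k)^{2}/4}$ normal subgroups, and little else contributes. The count is accurate enough to prescribe $g_{G}$ asymptotically (Corollary~\ref{cor:asymptotic}). For example, $\sn_{n}(G) = n^{\alpha + o(1)}$ occurs for every real $\alpha > 0$.

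This construction relies on a large center, so one might expect a smaller spectrum for \emph{just infinite} groups, the infinite groups whose nontrivial (closed) normal subgroups all have finite index. The third result shows that nearly all of the spectrum remains.

\begin{introthm}\label{introthm:C}
Let $f$ be a nondecreasing function with $f(n) \ge \log n$ for all large $n$. Suppose that for some $\epsilon > 0$, $f(n) \le n^{(\log n)^{1 - \epsilon}}$ for infinitely many $n$. Then $f$ is the normal growth type of a finitely generated just infinite pro-$p$ group, and of a finitely generated, residually finite, just infinite abstract group.
\end{introthm}

The groups here are branch groups. A double commutator confines each normal subgroup to a bounded number of levels of a rooted tree, which reduces the count to one of submodules in a permutation module. That number is then steered by choosing between two kinds of level.

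Both constructions have classical ingredients. The first family is a version of P.~Hall's center-by-metabelian groups~\cite{Hall}. Related pro-$p$ extensions of the lamplighter group are used in~\cite{HK, KT} to study Hausdorff spectra. The second family consists of spinal groups~\cite{BGS} modeled on the Fabrykowski--Gupta group, and varying a defining sequence to adjust a growth function goes back to Grigorchuk~\cite{Grigorchuk84}. Enumerating normal subgroups inside the sections cut out by a double commutator is done by Bartholdi~\cite{Bartholdi} for the Grigorchuk group and by Gagnon~\cite{Gagnon} for unitriangular groups.

Section~\ref{sec:prelims} collects counting tools and proves that condition (iii) is necessary. Section~\ref{sec:central} treats the central extensions, and Section~\ref{sec:branch} treats the branch groups, proving Theorem~\ref{introthm:C}. Section~\ref{sec:spectrum} deduces Theorems~\ref{introthm:A} and~\ref{introthm:B} and gives finer asymptotics.

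A few questions are left open. Theorem~\ref{introthm:C} does not cover functions very close to $n^{\log n}$, and it does not describe the strict types of just infinite groups. I also do not know the spectrum for hereditarily just infinite or for finitely presented pro-$p$ groups.

\section{Preliminaries}
\label{sec:prelims}

This section records two counting facts and derives a constraint on normal subgroup growth. In profinite groups, subgroups are closed, homomorphisms are continuous, and generation is topological. Commutators are $[g, h] = g^{-1}h^{-1}gh$. If $\Gamma$ is a finitely generated dense subgroup of a profinite group $G$, then intersecting with $\Gamma$ gives $g_{G} \le g_{\Gamma}$.

\subsection{Subspaces and central extensions}

The space $\FF_{p}^{w}$ has at most $p^{w^{2}}$ subspaces. The number with codimension $j$ is the $p$-binomial coefficient, which satisfies
\begin{equation}\label{eq:gauss}
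p^{j(w-j)} \le \binom{w}{j}_{p} \le 4 p^{j(w-j)}.
\end{equation}

\begin{lem}\label{lem:lifts}
Let a group $\Gamma$ act on a group $V$ by automorphisms, and let $Z$ be an invariant central subgroup of $V$. Given invariant subgroups $Y \le Z$ and $\overline{U} \le V/Z$, at most $|\Hom_{\Gamma}(\overline{U}, Z/Y)|$ invariant subgroups $U \le V$ have $U \cap Z = Y$ and $UZ/Z = \overline{U}$.
\end{lem}
\begin{proof}
For each such $U$, the group $U/Y$ is the image of an equivariant homomorphism $\overline{U} \to V/Y$ which lifts the inclusion $\overline{U} \to V/Z$. Two lifts differ by an equivariant homomorphism into the central subgroup $Z/Y$.
\end{proof}

\subsection{A Lipschitz condition}

For an open normal subgroup $N$ of a finitely generated pro-$p$ group $G$, let
\[
d_{G}(N) = \dim_{\FF_{p}} N/N^{p}[N, G].
\]
This is the least number of elements which generate $N$ as a normal subgroup. The next proof refines the estimates in~\cite[Section 2]{BSnormal}.

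\begin{prop}\label{prop:lipschitz}
If $G$ is an infinite $d$-generator pro-$p$ group, then for all $k \ge 0$,
\[
g_{G}(k) \ge \log(k+1) \qquad\text{and}\qquad 0 \le \sqrt{g_{G}(k+1)} - \sqrt{g_{G}(k)} \le d+1.
\]
\end{prop}
\begin{proof}
Only the last inequality needs proof. Let $x_{1}, \ldots, x_{d}$ generate $G$, and let $M < N$ be open normal subgroups with $|N : M| = p$. Choose normal generators $y_{1}, \ldots, y_{m}$ of $N$, with $m = d_{G}(N)$, so that all but $y_{1}$ lie in $M$. Then $M$ is normally generated by $y_{1}^{p}, y_{2}, \ldots, y_{m}$ and the $[y_{1}, x_{i}]$, so
\begin{equation}\label{eq:rankstep}
d_{G}(M) \le d_{G}(N) + d.
\end{equation}

Now take $N$ of index $p^{k}$ with $r = d_{G}(N)$ as large as possible. Every normal subgroup of index $p^{k+1}$ comes from a hyperplane of $L/L^{p}[L, G]$ for some normal subgroup $L$ of index $p^{k}$. Therefore $g_{G}(k+1) \le g_{G}(k) + r$.

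Let $j = \lfloor r/(2d+2) \rfloor$. By~\eqref{eq:rankstep}, $r \le d(k+1)$, so $j \le k$ and $N$ lies in a normal subgroup $L$ of index $p^{k-j}$. Using~\eqref{eq:rankstep} again, $d_{G}(L) \ge r - dj \ge 2j$. The subspaces of codimension $j$ in $L/L^{p}[L, G]$ then give $g_{G}(k) \ge j^{2}$. Hence
\[
g_{G}(k+1) \le g_{G}(k) + (2d+2)\Big(\sqrt{g_{G}(k)} + 1\Big) \le \Big(\sqrt{g_{G}(k)} + d + 1\Big)^{2}. \qedhere
\]
\end{proof}

\section{Central extensions of the lamplighter group}
\label{sec:central}

This section attaches a pro-$p$ group $G_{I}$ and a dense subgroup $\Gamma_{I}$ to each set $I \subseteq \ZZ_{\ge 0}$. Their normal growth is expressed through the function
\[
w_{I}(k) = |\{ i \in I \;|\; \kappa(i+1) \le k \}|,
\]
where $\kappa(0) = 0$ and $\kappa(i) = 2i + \lceil \log (2i) \rceil$ for $i \ge 1$. Note that
\[
2 \le \kappa(i+1) - \kappa(i) \le 3 \qquad\text{and}\qquad w_{I}(\kappa(i)) = |I \cap [0, i)|.
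\]
Say that $I$ is \emph{gapped} if its complement contains arbitrarily long intervals.

\begin{thm}\label{thm:central}
The groups $G_{I}$ and $\Gamma_{I}$ are infinite, $2$-generator, and center-by-metabelian. For all $k \ge 0$,
\begin{enumerate}[label=(\alph*)]
\item $g_{G_{I}}(k) \le \frac{1}{4}(w_{I}(k) + 4)^{2} + 2\log(k+1)$;
\item $g_{\Gamma_{I}}(k) \le \frac{1}{4}(w_{I}(k) + 4)^{2} + 3k$ if $I$ is gapped; and
\item $g_{\Gamma_{I}}(k) \ge g_{G_{I}}(k) \ge j\,\big(w_{I}(k - j - 3) - j\big)$ for each integer $0 \le j \le k-3$.
\end{enumerate}
\end{thm}

The proof comes after the definition of the groups and three lemmas on their normal subgroups.

\subsection{The groups}
\label{sec:centralgroups}

Let $R = \FF_{p}[[x]]$, and set
\[
t = 1 + x, \qquad \theta = t + t^{-1} - 2 = t^{-1}x^{2}, \qquad S = \FF_{p}[[\theta]].
\]
The rings $R$ and $S$ have dense subrings $R_{0} = \FF_{p}[t, t^{-1}]$ and $S_{0} = \FF_{p}[\theta]$, and
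\[
R = S \oplus St, \qquad R_{0} = S_{0} \oplus S_{0}t.
\]
Write $a = a_{0} + a_{1}t$ for this decomposition of $a \in R$. Let $a \mapsto \overline{a}$ be the continuous automorphism of $R$ which inverts $t$; its fixed ring is $S$. Then
\[
\overline{a}b - \overline{b}a = (t - t^{-1})\,\Delta(a, b) \qquad\text{with } \Delta(a, b) = a_{0}b_{1} - a_{1}b_{0} \in S.
\]
The form $\Delta$ is $S$-bilinear, $x^{2} = t\theta$, and $\Delta(1, x) = 1$, so for $m \ge 0$,
\begin{equation}\label{eq:delta}
\Delta(x^{m}R, R) = \theta^{\lfloor m/2 \rfloor}S \qquad\text{and}\qquad \Delta(x^{m}R_{0}, R_{0}) = \theta^{\lfloor m/2 \rfloor}S_{0}.
\end{equation}

Define an $\FF_{p}$-linear map $\lambda: R \to S$ by
\[
\lambda(a) = \begin{cases} a_{1}/2 & \text{if $p$ is odd,} \\ (a_{0} - a_{0}(0))/\theta & \text{if $p = 2$,} \end{cases}
\]
where $a_{0}(0)$ is the constant term of $a_{0}$. Since $t - t^{-1} = 2t - \theta - 2$, in both cases
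\begin{equation}\label{eq:lambda}
\lambda(\overline{a}b - \overline{b}a) = \Delta(a, b), \qquad \lambda(\theta^{i+1}R) \subseteq \theta^{i}S, \qquad \lambda(R_{0}) \subseteq S_{0}.
\end{equation}

Let $Z \cong \FF_{p}^{I}$ be the quotient of $S$ by the closed span of $\{\theta^{i} \;|\; i \notin I\}$. Write $Z_{0}$ and $Z^{(i)}$ for the images of $S_{0}$ and $\theta^{i}S$ in $Z$, so that
\begin{equation}\label{eq:visible}
\dim Z/Z^{(i)} = \dim Z_{0}/(Z_{0} \cap Z^{(i)}) = w_{I}(\kappa(i)).
\end{equation}
Make $R \times Z$ into a pro-$p$ group with the product
\[
(a, z)(b, z') = (a + b,\; z + z' + \lambda(\overline{a}b)).
\]
By~\eqref{eq:lambda}, commutators are given by
\begin{equation}\label{eq:commutator}
[(a, z), (b, z')] = (0, \Delta(a, b)).
\end{equation}
The closure $T$ of $\langle t \rangle$ in $R^{\times}$ is isomorphic to $\ZZ_{p}$. Each $\tau \in T$ has $\overline{\tau}\tau = 1$, and so acts on $R \times Z$ by the automorphism $(a, z) \mapsto (\tau a, z)$. Define
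\[
G_{I} = (R \times Z) \rtimes T \qquad\text{and}\qquad \Gamma_{I} = (R_{0} \times Z_{0}) \rtimes \langle t \rangle.
\]
The subgroup $Z$ is central in $G_{I}$, and the quotient $R \rtimes T$ is infinite and metabelian. The subgroup generated by $t$ and $(1, 0)$ maps onto $R_{0} \rtimes \langle t \rangle$, so it contains $Z_{0}$ by~\eqref{eq:delta} and~\eqref{eq:commutator}. Thus these two elements generate $\Gamma_{I}$, which is dense in $G_{I}$.

\begin{ex}
The group $\Gamma_{\emptyset}$ is the lamplighter group $C_{p} \wr \ZZ$, and Theorem~\ref{thm:central} shows that $G_{\emptyset}$ has normal growth type $\log n$. At the other extreme, $I = \ZZ_{\ge 0}$ has $w_{I}(k) \sim k/2$ and gives the type $n^{\log n}$.
\end{ex}

\subsection{Normal subgroups}

The normal subgroups of the lamplighter group are described in~\cite{GK}. The few facts needed here are proved directly.

\begin{lem}\label{lem:proupper}
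As $N$ ranges over the normal subgroups of index at most $p^{k}$ in $G_{I}$, the image $\overline{N} = NZ/Z$ takes at most $p(k+1)^{2}$ values, each normally generated by two elements. Further, each $N$ contains $Z^{(i)}$ for some $i$ with $\kappa(i) \le k$.
\end{lem}
\begin{proof}
The intersection $\overline{N} \cap R$ is an open ideal $x^{m}R$, and the image of $\overline{N}$ in $T$ is $T^{p^{e}}$, where $m + e \le k$. So $\overline{N}$ is normally generated by $x^{m} \in R$ and one element $(v, t^{p^{e}}) \in R \rtimes T$. Taking commutators of the latter with $t$ and with $R$ gives
\[
xv \in x^{m}R \qquad\text{and}\qquad x^{p^{e}}R = (t^{p^{e}} - 1)R \subseteq x^{m}R.
\]
The first condition leaves at most $p$ choices for $v$ modulo $x^{m}R$, which proves the count. The second gives $p^{e} \ge m$, so $i = \lfloor m/2 \rfloor$ has $\kappa(i) \le m + e \le k$. Finally, $N \supseteq [N, R \times Z] \supseteq Z^{(i)}$ by~\eqref{eq:delta} and~\eqref{eq:commutator}.
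\end{proof}

The group $\Gamma_{I}$ also has finite quotients which are not $p$-groups. Long gaps in $I$ prevent these from detecting any more of $Z_{0}$.

\begin{lem}\label{lem:absupper}
Let $I$ be gapped. As $N$ ranges over the normal subgroups of index at most $p^{k}$ in $\Gamma_{I}$, the image $\overline{N} = NZ_{0}/Z_{0}$ takes at most $p^{3k+1}$ values, each normally generated by two elements. Further, each $N$ contains $Z_{0} \cap Z^{(i)}$ for some $i$ with $\kappa(i) \le k$.
\end{lem}
\begin{proof}
Write $\overline{N} \cap R_{0} = hR_{0}$ for a monic $h \in \FF_{p}[t]$ with nonzero constant term, and let $\langle t^{e} \rangle$, $e \ge 1$, be the image of $\overline{N}$ in $\langle t \rangle$. Then $e\,p^{\deg h} \le p^{k}$, and $\overline{N}$ is normally generated by $h$ and one element $(v, t^{e})$. There are at most $p^{k+1}$ choices for $h$, $p^{k}$ for $e$, and $p^{k}$ for $v$ modulo $h$.

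Factor $h = x^{m}h_{\ast}$ with $h_{\ast}$ prime to $x$, and let $i = \lfloor m/2 \rfloor$. Commutators with $R_{0}$ show that $h$ divides $t^{e} - 1$. Thus $e \ge m$ and $mp^{m} \le p^{k}$, which gives $\kappa(i) \le k$.

The element $\chi = h_{\ast}\overline{h_{\ast}}$ is a polynomial in $\theta$ with nonzero constant term; let $\delta$ be its degree. Let $Y \subseteq S_{0}$ be the preimage of $N \cap Z_{0}$. Since $x^{m}\chi R_{0} \subseteq hR_{0}$, equations~\eqref{eq:delta} and~\eqref{eq:commutator} give $\theta^{i}\chi S_{0} \subseteq Y$. As $I$ is gapped, $Y$ also contains $\theta^{i+c}, \ldots, \theta^{i + c + \delta - 1}$ for some $c \ge 0$. But $\theta$ is invertible modulo $\chi$, so $\theta^{c}, \ldots, \theta^{c + \delta - 1}$ span $S_{0}/\chi S_{0}$. Therefore $Y$ contains $\theta^{i}S_{0}$, whose image is $Z_{0} \cap Z^{(i)}$.
\end{proof}

\begin{lem}\label{lem:lower}
Each triple $(i, e, Y)$ with $i \ge 0$, $p^{e} \ge 2i + 2$, and $Z^{(i)} \le Y \le Z$ determines a normal subgroup of index $p^{2i + 2 + e}\,|Z : Y|$ in $G_{I}$. Distinct triples determine distinct subgroups.
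\end{lem}
\begin{proof}
By~\eqref{eq:lambda}, the class of $\lambda(\overline{a}b)$ in $Z/Y$ depends only on $a$ and $b$ modulo $\theta^{i+1}R = x^{2i+2}R$. Also $T^{p^{e}} \subseteq 1 + x^{2i+2}R$. Thus $G_{I}$ maps onto the finite group
\[
(R/x^{2i+2}R \times Z/Y) \rtimes T/T^{p^{e}},
\]
and the triple can be read from the kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
The first sentence was shown in Section~\ref{sec:centralgroups}. Let $w = w_{I}(k)$ and take $i$ maximal with $\kappa(i) \le k$, so that $\dim Z/Z^{(i)} = w$ by~\eqref{eq:visible}. By Lemma~\ref{lem:proupper}, every normal subgroup $N$ of index at most $p^{k}$ in $G_{I}$ has $Y = N \cap Z \supseteq Z^{(i)}$.

Suppose that $Y$ has codimension $j$ in $Z$. An equivariant homomorphism $\overline{N} \to Z/Y$ is determined by its values on two normal generators, so Lemma~\ref{lem:lifts} allows at most $p^{2j}$ subgroups $N$ for each pair $(\overline{N}, Y)$. By~\eqref{eq:gauss}, the number of $N$ with a given image $\overline{N}$ is at most
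\[
\sum_{j = 0}^{w} 4p^{j(w - j) + 2j} \le 4(w+1)\,p^{(w+2)^{2}/4} \le p^{(w+4)^{2}/4 - 1}.
\]
Multiplying by $p(k+1)^{2}$ gives (a). The same argument with Lemma~\ref{lem:absupper} gives (b).

For (c), assume that $j \le w_{I}(k-j-3)$, as otherwise there is nothing to prove. Take $i$ maximal with $\kappa(i) \le k - j - 3$, so that $\dim Z/Z^{(i)} = w_{I}(k-j-3)$. Apply Lemma~\ref{lem:lower} with $e = \lceil \log(2i+2) \rceil$ and each $Y$ of codimension $j$. The resulting subgroups have index $p^{\kappa(i+1) + j} \le p^{k}$, and~\eqref{eq:gauss} counts them.
\end{proof}

\subsection{Choosing the center}

\begin{prop}\label{prop:choice}
Let $u$ be a function with $u(0) = 0$ and $0 \le u(k+1) - u(k) \le 1/3$ for all $k$. There is a gapped set $I$ with
\begin{equation}\label{eq:choice}
w_{I}(k) = u(k) + O(u(k)^{2/3} + 1).
\end{equation}
For this set, $g_{G_{I}}(k) \asymp u(k)^{2} + \log k$ and $g_{\Gamma_{I}}(k) = O(u(k)^{2} + k)$.
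\end{prop}
\begin{proof}
The sequence $\lfloor u(\kappa(i)) \rfloor$ starts at $0$ and has steps $0$ or $1$, so it equals $|J \cap [0, i)|$ for some set $J$. Then $u(k) - 2 \le w_{J}(k) \le u(k)$. List $J$ in increasing order, and form $I$ by deleting the terms in positions $c^{3}, \ldots, c^{3} + c - 1$ for every $c \ge 1$. The set $I$ is gapped. At most $w^{2/3}$ of the first $w$ terms are deleted, which gives~\eqref{eq:choice}.

Theorem~\ref{thm:central} now gives both upper bounds. For the lower bound, Proposition~\ref{prop:lipschitz} gives $g_{G_{I}}(k) \ge \log k$, which suffices if $u$ is bounded. Otherwise take $j = \lfloor u(k)/3 \rfloor \le k/9$. Then $u(k - j - 3) \ge \frac{8}{9}u(k) - 1$, so Theorem~\ref{thm:central}(c) gives $g_{G_{I}}(k) \ge (\frac{5}{27} - o(1))\,u(k)^{2}$.
\end{proof}

\section{Just infinite groups}
\label{sec:branch}

This section proves Theorem~\ref{introthm:C}. The argument has three steps.
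\begin{enumerate}
\item Each sequence of \emph{cyclic} and \emph{wide} levels defines a just infinite group $B$ acting on a rooted tree.
\item The normal growth of $B$ is determined by numbers $\sigma_{\ell}$ which count submodules at level $\ell$ (Proposition~\ref{prop:reduction}).
\item These numbers grow slowly along cyclic levels and quickly along wide ones (Lemmas~\ref{lem:cyclic} and~\ref{lem:wide}), so the levels can be chosen to follow a given function.
\end{enumerate}

\subsection{The groups}

Fix $r \ge 2$, and let $q = p^{2r}$, $D = (\ZZ/q)^{r}$, and $d_{0} = (1, 0, \ldots, 0) \in D$. For each $\ell \ge 1$, choose one of the following two quotient maps $\pi_{\ell}: D \to A_{\ell}$:
\begin{itemize}
\item the first coordinate, onto $A_{\ell} = \ZZ/q$, in which case level $\ell$ is \emph{cyclic}; or
\item reduction modulo $p^{2}$, onto $A_{\ell} = (\ZZ/p^{2})^{r}$, in which case level $\ell$ is \emph{wide}.
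\end{itemize}
In either case $|A_{\ell}| = q$, and $y_{\ell} = \pi_{\ell}(d_{0})$ has order at least $4$.

For $\ell \ge 0$, let $\TTT_{\ell}$ be the rooted tree whose $i$th level is $A_{\ell+1} \times \cdots \times A_{\ell+i}$. Write $X_{\ell} = A_{1} \times \cdots \times A_{\ell}$ for level $\ell$ of $\TTT_{0}$. The subtree below a vertex at level $i$ of $\TTT_{\ell}$ is a copy of $\TTT_{\ell+i}$. An automorphism of $\TTT_{\ell}$ is therefore given by a permutation of level $i$ together with a \emph{section} in $\Aut(\TTT_{\ell+i})$ at each vertex of that level. Define homomorphisms $a_{\ell}, b_{\ell}: D \to \Aut(\TTT_{\ell})$ as follows:
\begin{itemize}
\item $a_{\ell}(d)$ translates the first level by $\pi_{\ell+1}(d)$ and has trivial sections there;
\item $b_{\ell}(d)$ fixes the first level, with section $b_{\ell+1}(d)$ at $0$, section $a_{\ell+1}(d)$ at $y_{\ell+1}$, and trivial sections elsewhere.
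\end{itemize}
Let
\[
B_{\ell} = \langle a_{\ell}(D), b_{\ell}(D) \rangle, \qquad K_{\ell} = [B_{\ell}, B_{\ell}], \qquad K_{\ell}' = [K_{\ell}, K_{\ell}].
\]
Write $B = B_{0}$, and let $\St(\ell)$ be the kernel of its action on $X_{\ell}$. The closure $\overline{B}$ of $B$ in $\Aut(\TTT_{0})$ is a $2r$-generator pro-$p$ group.

By definition $B_{\ell} \le B_{\ell+1} \wr A_{\ell+1}$. The conjugates of $b_{\ell}(D)$ under $a_{\ell}(D)$ fix the first level, and their sections at any one vertex generate $B_{\ell+1}$. By induction, $B_{\ell}$ is transitive on every level, and the stabilizer of a vertex at level $i$ has all of $B_{\ell+i}$ as its sections at that vertex. For $H \le \Aut(\TTT_{\ell})$, write $H^{X_{\ell}}$ for the group of automorphisms which fix $X_{\ell}$ and have all sections in $H$, and similarly for the levels of the other trees.

\begin{lem}\label{lem:branch}
For every $\ell \ge 0$, $K_{\ell} \ge (K_{\ell+1})^{A_{\ell+1}}$, and so $B \ge (K_{\ell})^{X_{\ell}}$. The group $K_{\ell}$ acts nontrivially on the second level of $\TTT_{\ell}$, and $B_{\ell}/K_{\ell}'$ is a finite $p$-group of order bounded in terms of $q$.
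\end{lem}
\begin{proof}
Write $y = y_{\ell+1}$. Let $b^{\ast}(d)$ be the conjugate of $b_{\ell}(d)$ under $a_{\ell}(D)$ whose sections are $b_{\ell+1}(d)$ at $y$ and $a_{\ell+1}(d)$ at $2y$. Since $0$, $y$, and $2y$ are distinct, $[b_{\ell}(d), b^{\ast}(d')]$ has section $[a_{\ell+1}(d), b_{\ell+1}(d')]$ at $y$ and trivial sections elsewhere. These sections normally generate $K_{\ell+1}$, so conjugation in $B_{\ell}$ gives the first claim.

The element $b_{\ell}(d)^{-1}b^{\ast}(d) \in K_{\ell}$ fixes the first level and has sections $b_{\ell+1}(d)^{-1}$ at $0$ and $a_{\ell+1}(d)$ at $2y$. For $d = d_{0}$ it moves the second level. Conjugating by $a_{\ell}(D)$ shows that the elements of $K_{\ell}$ which fix the first level have all of $B_{\ell+1}$ as sections at each vertex. Taking commutators with $(K_{\ell+1})^{A_{\ell+1}}$,
\[
K_{\ell}' \ge [K_{\ell+1}, B_{\ell+1}]^{A_{\ell+1}}.
\]
The group $B_{\ell+1}/[K_{\ell+1}, B_{\ell+1}]$ has class at most two and is generated by $2r$ elements of order dividing $q$, so it is a $p$-group of bounded order. The last claim now follows from $B_{\ell} \le B_{\ell+1} \wr A_{\ell+1}$.
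\end{proof}

The next lemma is the standard double commutator argument for branch groups; see~\cite{Grigorchuk00}.

\begin{lem}\label{lem:sandwich}
A normal subgroup $N$ of $B$ or $\overline{B}$ which acts nontrivially on $X_{\ell}$ contains $(K_{\ell}')^{X_{\ell}}$. In particular, $B$ and $\overline{B}$ are just infinite.
\end{lem}
\begin{proof}
Let $\gamma \in N$ move $v \in X_{\ell}$, and take $h, h'$ in the copy of $K_{\ell}$ at $v$. Then $\gamma^{-1}h\gamma$ is supported below a different vertex of $X_{\ell}$, so it commutes with $h$ and $h'$. Hence $[h, h'] = [[\gamma, h], h'] \in N$, and transitivity on $X_{\ell}$ gives the first claim. By Lemma~\ref{lem:branch}, $(K_{\ell}')^{X_{\ell}}$ has finite index in the infinite group $B$, so its closure is open in $\overline{B}$.
\end{proof}

\subsection{Normal subgroups and permutation modules}

Let $M_{\ell} = \FF_{p}[X_{\ell}]$ be the permutation module for $B$ at level $\ell$, and define
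\[
\sigma_{\ell} = \log |\{\text{$B$-submodules of $M_{\ell} \oplus M_{\ell}$}\}|.
\]
This number depends only on the choices made at levels $1, \ldots, \ell$. Two copies of $M_{\ell}$ are used so that $\sigma_{\ell}$ controls homomorphisms as well as submodules.

\begin{prop}\label{prop:reduction}
Let $\ell = \ell(k)$ be given by $q^{\ell} \le k < q^{\ell+1}$. Then
\[
g_{B}(k) \asymp g_{\overline{B}}(k) \asymp \sigma_{\ell}.
\]
\end{prop}

The proof needs one more lemma.

\begin{lem}\label{lem:products}
Let $V = \prod_{v \in X_{\ell}} P_{v}$, where each $P_{v}$ is a group of order $p^{c}$. Suppose that $B$ acts on $V$ through a $p$-group of automorphisms, permuting the factors as it permutes $X_{\ell}$. Then $V$ has at most $p^{c^{2}\sigma_{\ell}}$ invariant subgroups.
\end{lem}
\begin{proof}
The stabilizer of $v$ acts on $P_{v}$ through a $p$-group. It therefore preserves a central series of $P_{v}$ with factors of order $p$, and acts trivially on these factors. Transporting this series to the other vertices gives an invariant central series $V = V_{0} > \cdots > V_{c} = 1$ with each $V_{i}/V_{i+1} \cong M_{\ell}$.

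Let $U$ and $Y$ be submodules of $M_{\ell}$. A homomorphism $\psi: U \to M_{\ell}/Y$ is determined by the submodule $\{(m, m') \in U \oplus M_{\ell} \;|\; \psi(m) = m' + Y\}$, so
\[
|\Hom_{B}(U, M_{\ell}/Y)| \le p^{\sigma_{\ell}}.
\]
An invariant subgroup $\overline{U} \le V/V_{i}$ has an invariant normal series of length $i$ whose factors embed in $M_{\ell}$. Left exactness of $\Hom$ then gives $|\Hom_{B}(\overline{U}, M_{\ell}/Y)| \le p^{i\sigma_{\ell}}$. There are at most $p^{\sigma_{\ell}}$ choices for $Y$, so by Lemma~\ref{lem:lifts} at most $p^{(i+1)\sigma_{\ell}}$ invariant subgroups of $V/V_{i+1}$ have image $\overline{U}$. The lemma follows, as $1 + 2 + \cdots + c \le c^{2}$.
\end{proof}

The module $M_{\ell}$ is a quotient of $M_{\ell+1}$, and it has a composition series of length $q^{\ell}$. Together with Lemma~\ref{lem:products} for $V = M_{\ell+1} \oplus M_{\ell+1}$ and $c = 2q$, this gives
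\begin{equation}\label{eq:doubling}
\ell \le \sigma_{\ell} \le \sigma_{\ell+1} \le 4q^{2}\sigma_{\ell}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
By~\eqref{eq:doubling} and the inequality $g_{\overline{B}} \le g_{B}$, it is enough to find a constant $c$ such that for all $k \ge 1$ and $i \ge 0$,
\[
g_{B}(k) \le c^{2}\sigma_{\ell+2} + \log(\ell + 3) \qquad\text{and}\qquad g_{\overline{B}}(q^{i+2}) \ge \sigma_{i}.
\]

For the first inequality, let $N \trianglelefteq B$ have index at most $p^{k}$. By Lemma~\ref{lem:branch}, the image of $(K_{\ell+1})^{X_{\ell+1}}$ in $B/\St(\ell+3)$ has order at least $p^{q^{\ell+1}} > p^{k}$. So the largest $i$ with $N \le \St(i)$ is at most $\ell + 2$. By Lemma~\ref{lem:sandwich},
\[
J^{X_{i}} \le N \le (B_{i})^{X_{i}} \qquad\text{with } J = (K_{i+1}')^{A_{i+1}} \trianglelefteq B_{i}.
\]
Thus $N$ is determined by a $B$-invariant subgroup of $(B_{i}/J)^{X_{i}}$. By Lemma~\ref{lem:branch}, $B_{i}/J$ is a $p$-group of order at most $p^{c}$, with $c$ depending only on $q$. The action of $B$ factors through the finite $p$-group $B/J^{X_{i}}$, so Lemma~\ref{lem:products} allows at most $p^{c^{2}\sigma_{i}}$ subgroups $N$ for each $i$. Now sum over $0 \le i \le \ell + 2$.

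For the second inequality, note that $B_{i}$ acts on the second level of $\TTT_{i}$ as the full wreath product $A_{i+2} \wr A_{i+1}$, which maps onto $C_{p^{2}} \wr C_{p^{2}}$. This in turn maps onto
\[
E = \Lambda \rtimes C_{p^{2}} \qquad\text{with } \Lambda = \ZZ[z]/(p^{2},\, pz^{2},\, z^{3}),
\]
where a generator of $C_{p^{2}}$ acts as multiplication by $1 + z$. The derived subgroup $z\Lambda$ of $E$ contains the subgroup $F = \langle pz, z^{2} \rangle \cong \FF_{p}^{2}$, which is central in $E$.

Taking sections gives a $B$-equivariant homomorphism $\St(i) \to E^{X_{i}}$ which is trivial on $\St(i+2)$. Since $B \ge (K_{i})^{X_{i}}$, its image contains $F^{X_{i}} \cong M_{i} \oplus M_{i}$. The preimages of the submodules of $F^{X_{i}}$ give $p^{\sigma_{i}}$ normal subgroups of $B/\St(i+2)$. This group is a quotient of $\overline{B}$, and its order is at most $q^{1 + q + \cdots + q^{i+1}} \le p^{q^{i+2}}$.
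\end{proof}

\subsection{Cyclic and wide levels}

Iterating~\eqref{eq:doubling} loses a constant factor at each level. Along a run of cyclic levels, the factor is lost only once.

\begin{lem}\label{lem:cyclic}
If $0 \le j \le \ell$ and levels $j+1, \ldots, \ell$ are cyclic, then
\[
\sigma_{\ell} \le 4q^{2}\sigma_{j} + 4q^{4}(\ell - j + 1).
\]
\end{lem}
\begin{proof}
For $j \le i \le \ell$, let $\Omega_{i} = A_{i+1} \times \cdots \times A_{\ell}$ and let $V_{i}$ be the $B_{i}$-module $\FF_{p}[\Omega_{i}] \oplus \FF_{p}[\Omega_{i}]$. The first step is to show that
\begin{equation}\label{eq:coinvariants}
\dim W/[W, K_{i}] \le 2q \qquad\text{for every submodule $W \le V_{i}$}.
\end{equation}
Let $\tau_{i} = a_{i}(d_{0})b_{i}(d_{0})$. For $i < \ell$, this element acts on $A_{i+1}$ as a $q$-cycle. Each first-level section of $\tau_{i}^{q}$ is the product of $a_{i+1}(d_{0})$ and $b_{i+1}(d_{0})$ in some order, and so is conjugate to $\tau_{i+1}$. By downward induction, $\tau_{i}$ acts on $\Omega_{i}$ as a single cycle. Thus $\tau_{i}^{q}$ has at most $q$ cycles on $\Omega_{i}$, and the kernel of $\tau_{i}^{q} - 1$ on $W$ has dimension at most $2q$. The same then holds for the cokernel. Since $B_{i}/K_{i}$ has exponent dividing $q$, $\tau_{i}^{q} \in K_{i}$, and~\eqref{eq:coinvariants} follows.

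Now let $j \le i < \ell$, and let $U$ be a submodule of $V_{i} = (V_{i+1})^{A_{i+1}}$. The projection of $U$ to one coordinate is a $B_{i+1}$-submodule $W$, and by transitivity $W$ is the same for each coordinate. Since $B_{i}$ contains a copy of $K_{i+1}$ acting on each coordinate alone,
\[
[W, K_{i+1}]^{A_{i+1}} \le U \le W^{A_{i+1}}.
\]
By~\eqref{eq:coinvariants} the quotient of these bounds has dimension at most $2q^{2}$, so there are at most $p^{4q^{4}}$ choices of $U$ for each $W$. Starting from $V_{\ell} = \FF_{p}^{2}$, it follows that $V_{j}$ has at most $p^{4q^{4}(\ell - j + 1)}$ submodules.

Finally, the same reasoning places each submodule of $M_{\ell} \oplus M_{\ell} = (V_{j})^{X_{j}}$ between $[W, K_{j}]^{X_{j}}$ and $W^{X_{j}}$ for a submodule $W \le V_{j}$. By~\eqref{eq:coinvariants} and Lemma~\ref{lem:products}, there are at most $p^{4q^{2}\sigma_{j}}$ choices for each $W$.
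\end{proof}

\begin{lem}\label{lem:wide}
If $0 \le j \le \ell$ and levels $j+1, \ldots, \ell$ are wide, then
\[
\sigma_{\ell} \ge \left( \frac{q}{rp^{2}} \right)^{2(\ell - j)}.
\]
\end{lem}
\begin{proof}
Let $\nu_{i}$ be the nilpotency index of the augmentation ideal of $\FF_{p}[A_{i}]$, so that $\nu_{i} \le q$. If level $i$ is wide, then $\FF_{p}[A_{i}] \cong \FF_{p}[z_{1}, \ldots, z_{r}]/(z_{1}^{p^{2}}, \ldots, z_{r}^{p^{2}})$ and $\nu_{i} \le rp^{2}$.

Suppose that $\FF_{p}[A_{i+1} \times \cdots \times A_{\ell}]$ has a series of submodules of length $L$, with $B_{i}$ acting trivially on each factor. Summing $q$ copies gives a $B_{i-1}$-invariant series of $\FF_{p}[A_{i} \times \cdots \times A_{\ell}]$ whose factors are direct sums of copies of $\FF_{p}[A_{i}]$. This refines to a series of length $\nu_{i}L$ with trivial action on each factor.

By downward induction, $M_{\ell}$ has such a series of length at most $q^{j}(rp^{2})^{\ell-j}$. One of its factors has dimension $m \ge (q/(rp^{2}))^{\ell - j}$. So $M_{\ell} \oplus M_{\ell}$ has a subquotient of dimension $2m$ with trivial action, and~\eqref{eq:gauss} gives $\sigma_{\ell} \ge m^{2}$.
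\end{proof}

\begin{ex}
If every level is cyclic, then $\sigma_{\ell} \asymp \ell$ and $B$ has normal growth type $\log n$. If every level is wide and $rp^{2} < \sqrt{q}$, then $\sn_{n}(B)$ grows faster than every polynomial.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{introthm:C}]
Assume that $\epsilon < 1$, and let $\varphi(k) = \log f(p^{k})$. After changing finitely many values, $\varphi$ is nondecreasing with $\varphi(k) \ge \max\{1, \log k\}$ for all $k \ge 1$. By hypothesis,
\begin{equation}\label{eq:dips}
\varphi(k) \le (k+1)^{2 - \epsilon} \qquad\text{for infinitely many $k$}.
\end{equation}
Choose $r \ge 2$ so large that $rp^{2} \le q^{\epsilon/4}$. Since $\sigma_{\ell}$ depends only on the first $\ell$ levels, the levels can be chosen recursively by the rule
\[
\text{level $\ell + 1$ is wide} \qquad\text{if and only if}\qquad \sigma_{\ell} < \varphi(q^{\ell}).
\]
The resulting groups $B$ and $\overline{B}$ are finitely generated, residually finite, and just infinite. Let $G$ be either one.

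For the upper bound, fix $\ell$ and let $j \le \ell$ be the last wide level, with $j = 0$ if there is none. If $j \ge 1$, then~\eqref{eq:doubling} and the rule give
\[
\sigma_{j} \le 4q^{2}\sigma_{j-1} < 4q^{2}\varphi(q^{j-1}) \le 4q^{2}\varphi(q^{\ell}).
\]
The outer inequality also holds for $j = 0$, as $\sigma_{0} = \log(p+3)$. Since $\ell + 1 \le 2\varphi(q^{\ell})$, Lemma~\ref{lem:cyclic} gives $\sigma_{\ell} \le 24q^{4}\varphi(q^{\ell})$. By Proposition~\ref{prop:reduction}, $g_{G}(k) = O(\varphi(k))$. Every finite quotient of $G$ is a $p$-group by Lemmas~\ref{lem:branch} and~\ref{lem:sandwich}, and $f$ is nondecreasing, so $\sn_{n}(G) \le f(n)^{O(1)}$.

For the lower bound, suppose that all levels after some level $j$ are wide. Then for $\ell \ge j$ and $q^{\ell} \le k < q^{\ell+1}$, the rule and Lemma~\ref{lem:wide} give
\[
\varphi(k) \ge \varphi(q^{\ell}) > \sigma_{\ell} \ge q^{(2 - \epsilon/2)(\ell - j)} \ge \left( k/q^{j+1} \right)^{2 - \epsilon/2},
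\]
contradicting~\eqref{eq:dips}. So infinitely many levels are cyclic, which means that $\sigma_{\ell} \ge \varphi(q^{\ell})$ for infinitely many $\ell$. By Proposition~\ref{prop:reduction}, there is a constant $b > 0$ with $g_{G}(q^{\ell}) \ge b\,\varphi(q^{\ell})$ for infinitely many $\ell$.
\end{proof}

\section{The growth spectrum}
\label{sec:spectrum}

The remaining main results now follow from Sections~\ref{sec:prelims}--\ref{sec:branch}. Subsection~\ref{sec:mainproofs} gives their proofs, and Subsection~\ref{sec:further} extracts sharper estimates from Theorem~\ref{thm:central}.

\subsection{Proofs of Theorems~\ref{introthm:A} and~\ref{introthm:B}}
\label{sec:mainproofs}

\begin{proof}[Proof of Theorem~\ref{introthm:B}]
Clearly (ii) implies (i), and Proposition~\ref{prop:lipschitz} shows that (i) implies (iii) with $u = \sqrt{g_{G}}$. Given $u$ as in (iii), apply Proposition~\ref{prop:choice} to $(u - u(0))/C$ for a large constant $C$. Since $u(k)^{2} \ge \log k$, this gives $g_{G_{I}}(k) \asymp u(k)^{2} + \log k \asymp \varphi(k)$, proving (ii).
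\end{proof}

The functions in Theorem~\ref{introthm:A} may jump too quickly to satisfy (iii). They can, however, be approximated from below along a subsequence.

\begin{proof}[Proof of Theorem~\ref{introthm:A}]
Let $\varphi(k) = \log f(p^{k})$, and choose $k_{0} \ge 1$ so that $\log k \le \varphi(k) \le k^{2}$ for $k \ge k_{0}$. Set $v(k) = \sqrt{\varphi(k)}$ for $k \ge k_{0}$ and $v(k) = 0$ otherwise. Define
\[
u(0) = 0 \qquad\text{and}\qquad u(k+1) = \min\{u(k) + 2,\; v(k+1)\}.
\]
Then $u \le v$, and the steps of $u$ lie between $0$ and $2$. If $u(k) < v(k)$ for all large $k$, then every late step equals $2$, contradicting $v(k) \le k$. Thus $u(k)^{2} = \varphi(k)$ for infinitely many $k$.

Apply Proposition~\ref{prop:choice} to $u/6$. Then $g_{G_{I}}(k) = O(\varphi(k))$, and for some $b > 0$,
\[
g_{\Gamma_{I}}(k) \ge g_{G_{I}}(k) \ge b\,\varphi(k) \qquad\text{for infinitely many $k$}.
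\]
As $f$ is nondecreasing, $G_{I}$ has normal growth type $f$.

It remains to find an abstract group. First suppose that $\varphi(k) \ge k$ for all large $k$. For large $n$ with $p^{k} \le n < p^{k+1}$, Proposition~\ref{prop:choice} and the inequality $u(k+1) \le u(k) + 2$ give
\[
\log \sn_{n}(\Gamma_{I}) \le g_{\Gamma_{I}}(k+1) = O(u(k)^{2} + k) = O(\log f(n)).
\]
So the residually finite group $\Gamma_{I}$ has type $f$. Otherwise $f(n) < n$ for infinitely many $n$, and Theorem~\ref{introthm:C} supplies the group.
\end{proof}

\subsection{Finer asymptotics}
\label{sec:further}

For functions which vary slowly, the upper and lower bounds in Theorem~\ref{thm:central} agree to first order.

\begin{cor}\label{cor:asymptotic}
Let $\varphi \ge 0$ be nondecreasing, with $\varphi(k)/\log k \to \infty$ and $\sqrt{\varphi(k+1)} - \sqrt{\varphi(k)} \to 0$. Then some $2$-generator pro-$p$ group $G$ has $g_{G}(k) \sim \varphi(k)$. If $\varphi(k)/k \to \infty$, the same holds for a $2$-generator, residually finite abstract group.
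\end{cor}
\begin{proof}
For sufficiently large $k_{0}$, Proposition~\ref{prop:choice} applies to
\[
u(k) = 2\max\Big\{0,\; \sqrt{\varphi(k)} - \sqrt{\varphi(k_{0})}\Big\}.
\]
Then $w_{I}(k)^{2}/4 \sim \varphi(k)$, so parts (a) and (b) of Theorem~\ref{thm:central} give the upper bounds. For the lower bound, take $j = \lfloor u(k)/2 \rfloor = o(k)$. The steps of $u$ tend to zero, so $u(k - j - 3) \sim u(k)$, and part (c) gives $g_{G_{I}}(k) \ge (1 - o(1))\,\varphi(k)$.
\end{proof}

\begin{ex}
Each of the following rates occurs for a $2$-generator pro-$p$ group $G$.
\begin{enumerate}
\item For any real $\alpha > 0$ and $0 < \beta < 2$, taking $\varphi(k) = \alpha k^{\beta}$ gives $\log \sn_{n}(G) \sim \alpha (\log n)^{\beta}$. With $\beta = 1$, every positive real number is the degree of polynomial normal subgroup growth of a pro-$p$ group.

\item For any real $\beta > 0$, apply Proposition~\ref{prop:choice} to a function $u(k) = 2\sqrt{\beta \log (k+1)} + O(1)$. Then
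\[
\sn_{n}(G_{I}) = (\log n)^{2 + \beta + o(1)}.
\]
The upper bound is Theorem~\ref{thm:central}(a). For the lower bound at $n = p^{k}$, use all triples in Lemma~\ref{lem:lower} with $k/8 \le i, e \le k/4$. There are $k^{2 + o(1)}$ pairs $(i, e)$, each with $k^{\beta + o(1)}$ choices of $Y$.
\end{enumerate}
\end{ex}

\begin{rem}
Let $\rho_{G}(k)$ be the maximum of $d_{G}(N)$ over normal subgroups of index at most $p^{k}$. Barnea and Schlage-Puchta~\cite{BSnormal} note that the standard estimates place $g_{G}(k)$ only between the orders $\rho_{G}(k)^{2}$ and $k\rho_{G}(k)$. Their Problem~4 asks for pro-$p$ groups $G$ and $H$ with $\rho_{G}(k) > \rho_{H}(k)$ for large $k$, but $g_{G}(k)/g_{H}(k) \to 0$.

For the group $G$ constructed from $u$ in Theorem~\ref{introthm:B}, the central subgroups $Z/Z^{(i)}$ of the quotients in Lemma~\ref{lem:lower} give $\rho_{G}(k) \ge w_{I}(k-3)$. The proof of Proposition~\ref{prop:lipschitz} gives $\rho_{G} = O(\sqrt{g_{G}})$. So $\rho_{G} \asymp u$, and the lower estimate is attained for every $u$ allowed in (iii). Taking $u(k) \asymp k^{1/3}$ and $H = \ZZ_{p}^{2}$, which has $\rho_{H} = 2$ and $g_{H}(k) \sim k$, gives such a pair.
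\end{rem}

\begin{thebibliography}{99}

\bibitem{BGJMS} Y.~Barnea, N.~Gavioli, A.~Jaikin-Zapirain, V.~Monti, and C.~M.~Scoppola. Pro-$p$ groups with few normal subgroups. \emph{J. Algebra} 321 (2009), 429--449.

\bibitem{BSbranch} Y.~Barnea and J.-C.~Schlage-Puchta. Branch groups, orbit growth, and subgroup growth types for pro-$p$ groups. \emph{Forum Math. Pi} 8 (2020). arXiv:1611.07177.

\bibitem{BSnormal} Y.~Barnea and J.-C.~Schlage-Puchta. Large normal subgroup growth and large characteristic subgroup growth. \emph{J. Group Theory} 23 (2020). Numbering follows arXiv:1703.07866.

\bibitem{Bartholdi} L.~Bartholdi. Lie algebras and growth in branch groups. \emph{Pacific J. Math.} 218 (2005), 241--282.

\bibitem{BGS} L.~Bartholdi, R.~I.~Grigorchuk, and Z.~\v{S}uni\'{k}. Branch groups. In \emph{Handbook of Algebra}, Vol.~3. North-Holland, 2003.

\bibitem{Gagnon} L.~Gagnon. The combinatorics of normal subgroups in the unipotent upper triangular group. arXiv:2012.00108.

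\bibitem{Grigorchuk84} R.~I.~Grigorchuk. Degrees of growth of finitely generated groups and the theory of invariant means. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 48 (1984), 939--985.

\bibitem{Grigorchuk00} R.~I.~Grigorchuk. Just infinite branch groups. In \emph{New Horizons in pro-$p$ Groups}. Birkh\"{a}user, 2000.

\bibitem{GK} R.~Grigorchuk and R.~Kravchenko. On the lattice of subgroups of the lamplighter group. arXiv:1203.5800.

\bibitem{Hall} P.~Hall. Finiteness conditions for soluble groups. \emph{Proc. London Math. Soc.} (3) 4 (1954), 419--436.

\bibitem{HK} I.~de las Heras and B.~Klopsch. A pro-$p$ group with full normal Hausdorff spectra. arXiv:2004.02846.

\bibitem{KT} B.~Klopsch and A.~Thillaisundaram. A pro-$p$ group with infinite normal Hausdorff spectra. arXiv:1812.02322.

\bibitem{Lubotzky} A.~Lubotzky. Enumerating boundedly generated finite groups. \emph{J. Algebra} 238 (2001), 194--199.

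\bibitem{LS} A.~Lubotzky and D.~Segal. \emph{Subgroup Growth}. Progress in Mathematics 212. Birkh\"{a}user, 2003.

\bibitem{Mann} A.~Mann. Enumerating finite groups and their defining relations. \emph{J. Group Theory} 1 (1998), 59--64.

\bibitem{Pyber} L.~Pyber. Groups of intermediate subgroup growth and a problem of Grothendieck. \emph{Duke Math. J.} 121 (2004), 169--188.

\bibitem{Segal97} D.~Segal. On the growth of ideals and submodules. \emph{J. London Math. Soc.} (2) 56 (1997), 245--263.

\bibitem{Segal01} D.~Segal. The finite images of finitely generated groups. \emph{Proc. London Math. Soc.} (3) 82 (2001), 597--613.

\bibitem{Shalev} A.~Shalev. Growth functions, $p$-adic analytic groups, and groups of finite coclass. \emph{J. London Math. Soc.} (2) 46 (1992), 111--122.

\bibitem{Vannacci} M.~Vannacci. On subgroup growth of iterated wreath products in product action. arXiv:2602.21815.

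\end{thebibliography}

\end{document}
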